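\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\theoremstyle{definition}
\newtheorem{re}[te]{Remark}
\newtheorem{ex}[te]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{Semistable wonderful models for toric arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every toric arrangement over the fraction field of a Dedekind domain has, after a finite extension, a projective wonderful model which is strictly semistable at every prime. No restriction is placed on the dimension, the coefficients or the residue characteristics. All intersections of boundary components, including components of the fibres, are irreducible, and a notion of nested set tells which ones are nonempty. Arrangements defined over $\ZZ$ also have a regular normal crossing model over $\ZZ$ itself.
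\end{abstract}

\section{Introduction}

De Concini and Procesi \cite{DP} showed how to replace a subspace arrangement by a normal crossing divisor whose strata are indexed by nested sets. Moci did the same for toric arrangements. By his main result \cite[Theorem 5.3]{Mo}, the boundary of his model has normal crossings, a set of its components meets exactly when it is nested, and the intersection is then smooth and irreducible. De Concini and Gaiffi \cite{DG} made the models projective and allowed subtori of any codimension. The cohomology rings of their models are now known for every building set \cite{GPS}.

These results are proved over $\mathbb{C}$. Like the general constructions of \cite{MP} and \cite{Li}, they need the subtori to meet cleanly. This fails modulo certain primes, where layers collide and hypersurfaces become tangent (Example \ref{ex}); Abramovich and Schober \cite{AS} isolate the same obstacle for binomial hypersurfaces. Thus the known models of an arrangement over a number field extend to the ring of integers only after some primes are inverted. It is natural to ask for the missing fibres.

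Let $R$ be a field or a Dedekind domain, $K$ its fraction field, and $T$ a split torus over $K$ with character group $\Lambda$. A \emph{toric arrangement} is given by nontrivial finitely generated subgroups $\Gamma_1,\dots,\Gamma_q$ of the group $K^*\times\Lambda$ of invertible functions on $T$. Its members and its complement are
$$H_i=\{g=1\text{ for all }g\in\Gamma_i\},\qquad \RR=T\setminus\bigcup_i H_i .$$
The hypersurface $\lambda=a$ corresponds to the group generated by $a^{-1}\lambda$.

After a finite extension of $K$, we build a regular projective $R$-scheme $\YY$ whose generic fibre is a smooth compactification of $\RR$. Every closed fibre of $\YY$ is reduced, and it forms a simple normal crossing divisor together with the closure of the boundary. Moreover the four assertions of Moci's theorem hold for $\YY$, with the components of the fibres counted among the boundary components (Theorem \ref{main}). The extension of $K$ cannot be avoided (Remark \ref{sharp}). We also treat bases of any dimension (Theorem \ref{fam}), and we obtain a regular normal crossing model, with no extension, for every arrangement defined over $\ZZ$ (Theorem \ref{int}).

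The main idea is to replace the poset of layers by a larger finite poset of subgroups of $K^*\times\Lambda$. Once the larger groups have been dealt with, the ideal of a group is generated by some coordinates and a single monomial. It can then be made principal by blowing up regular centres which lie in at most one boundary component, and such blow-ups keep the fibres reduced. For hyperplane arrangements over a power series ring, models obtained by blowing up linear subspaces of the special fibre appear in \cite{KT}.

Over a perfect field, binomial varieties and ideals can be resolved in any characteristic (\cite{BM}, \cite{Bl}), and general resolution theorems in positive characteristic have been announced (\cite{Hu}, \cite{Ti}). We use none of these results; in positive residue characteristic, resolution does not by itself give reduced fibres. Our model is not minimal, since in characteristic zero its generic fibre is the model of the maximal building set. We do not find the smallest possible extension of $K$, and for general $R$ we do not construct a regular model without an extension.

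\bigskip

Section 2 fixes the language and provides a toric compactification. Section 3 introduces the poset of subgroups and finds local generators for their ideals. The model is built in Section 4, and its boundary is described in Section 5. Section 6 deals with the other bases.

\section{Basic definitions and remarks}

\subsection{Toric arrangements}

We write $\Lambda$ multiplicatively, denote its rank by $n$, and set $S=\Spec R$. Fix an algebraic closure $\overline K$ of $K$. Let $G=\overline K^{\,*}\times\Lambda$ and let $\chi:G\to\Lambda$ be the projection. To \emph{extend} $K$ means to replace it by a finite extension, and $R$ by its integral closure there. By the Krull--Akizuki theorem, a Dedekind domain is replaced by a Dedekind domain.

\begin{ex}\label{ex}
Let $p$ be a prime, $\zeta$ a primitive $p$-th root of unity and $R=\ZZ[\zeta]$. The curves $t_1=1$ and $t_1t_2^p=1$ meet transversally at the $p$ points $(1,\zeta^i)$. Modulo $\zeta-1$ these points coincide, and the two curves have contact of order $p$.
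\end{ex}

\subsection{Boundaries}

A \emph{pair} $(Y,\DD)$ consists of a regular integral noetherian scheme $Y$ and a set $\DD$ of prime divisors, the \emph{boundary}, subject to one condition. For every point $z$, closed or not, let $\DD(z)$ be the set of members of $\DD$ through $z$; then their local equations must be part of a regular system of parameters of the local ring $(\OO_z,\mm_z)$. For finite $\NN\subseteq\DD$ we set $D_\NN=\bigcap_{D\in\NN}D$, with $D_\emptyset=Y$.

A \emph{monomial} at $z$ is a unit times a product of nonnegative powers of these equations. An ideal is \emph{resolved} at $z$ if it is generated there by one monomial. A sequence $y_1,\dots,y_r\in\mm_z$ is \emph{transversal} at $z$ if, together with these equations, it is part of a regular system of parameters.

We make $S$ into a pair $(S,\BB)$ by letting $\BB$ consist of all its prime divisors. For $s\in S$, let $B_s$ be the intersection of the members of $\BB(s)$. A pair $(Y,\DD)$ of finite type over $(S,\BB)$ is \emph{semistable} if, for every $z\in Y$ with image $s$:
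\begin{enumerate}
\item[(S1)] the product of the equations of the members of $\BB(s)$ is a squarefree monomial at $z$;
\item[(S2)] the map $D_{\DD(z)}\to B_s$ is smooth at $z$.
\end{enumerate}
For a Dedekind domain, this says that $Y$ with its horizontal boundary is strictly semistable at every prime, and that $\DD$ contains all components of the closed fibres.

\begin{re}\label{blow}
Let $t_1,\dots,t_b$ be part of a regular system of parameters at $z$. Blow up the ideal $(t_1,\dots,t_a)$, where $1\le a\le b$, and let $e$ be an equation of the exceptional divisor at a point $z'$ above $z$. The usual charts show that the blow-up is regular at $z'$, and that the nonunits among
$$e,\ t_1/e,\dots,t_a/e,\ t_{a+1},\dots,t_b$$
are part of a regular system of parameters there. Whenever we blow up a pair, the new boundary consists of the strict transforms of the old members, which keep their names, and of the exceptional divisor. If the centre is a divisor, this just adds it to the boundary.
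\end{re}

An \emph{auxiliary step} is the blow-up of an irreducible component of the intersection of two boundary divisors. The next lemma goes back to \cite{DP2}; see also \cite[Section 4]{DG} and \cite{Go}.

\begin{lem}\label{sign}
Given finitely many divisors supported on the boundary of a pair, there is a sequence of auxiliary steps after which each of their pullbacks is, near every point, either effective or the opposite of an effective divisor.
\end{lem}

\begin{proof}
The property survives further steps, so we consider one divisor $\sum a_DD$. If $a_D>0>a_{D'}$, give each component of $D\cap D'$ the weight $a_D-a_{D'}$. Blow up a component of maximal weight. The coefficient $a_D+a_{D'}$ of the exceptional divisor $E$ lies strictly between $a_{D'}$ and $a_D$, and a divisor meeting $E$ met both $D$ and $D'$. Hence the new weights are smaller than the maximum, and the process stops.
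\end{proof}

\subsection{The toric model}

We use toric schemes over a discrete valuation ring \cite[IV.3]{KKMS}, and the Knudsen--Mumford--Waterman theorem \cite[III, Theorem 4.1]{KKMS}: for any finite complex of rational polytopes there is an integer $d\ge1$ such that its $d$-fold dilate has a projective subdivision into unimodular lattice simplices.

\begin{lem}\label{toric}
Let $\Xi\subset K^*\times\Lambda$ be finite. After extending $K$, there is a projective semistable pair $(Y_0,\DD_0)$ over $S$ such that its generic fibre is a toric compactification of $T$ with its toric boundary, and every $g\in\Xi$ defines a morphism $Y_0\to\mathbb{P}^1_S$.

Moreover, let $g_1,\dots,g_r\in\Xi$ have characters which are part of a basis of $\Lambda$, and set $C=\bigcap_i g_i^{-1}(1)$. Then:
\begin{enumerate}
\item at every $z\in C$, with image $s$, the sequence $g_1-1,\dots,g_r-1$ is transversal and $C\cap D_{\DD_0(z)}\to B_s$ is smooth;
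\item $C\cap D_\NN\ne\emptyset$ if and only if $D_\NN\neq\emptyset$ and $\ord_Dg_i=0$ for all $i$ and all $D\in\NN$; in this case $C\cap D_\NN$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{sign} to $(\mathbb{P}^1)^n$ and the divisors of the characters $\chi(g)$. We get a smooth projective toric scheme $X_\Delta$ over $\ZZ$, with fan $\Delta$, on which these characters are morphisms to $\mathbb{P}^1$. If all the coefficients are units of $R$, we take $Y_0=X_\Delta\times S$.

Otherwise apply Lemma \ref{sign} to the divisors of the functions $g$ on $X_\Delta\times S$, with the closed fibres included in the boundary. All centres lie over finitely many closed points. Over each of them we get a unimodular projective subdivision of $\Delta\times\mathbb{R}_{\ge0}$ which is $\Delta$ at height zero. Each of its cones is, lattice included, the product of a cone $\tau\in\Delta$ and a cone $\sigma$ whose rays have positive height. Apply the quoted theorem to the slices at height one of all the cones $\sigma$, taking the disjoint union over our closed points. Subdivide the products $\tau\times\sigma$ accordingly. The subdivision is projective, since the support function extends by zero on the rays of $\Delta$. It is unimodular for the lattice $\Lambda^\vee\times d\ZZ$, and its ray generators have height $0$ or $d$. Now adjoin to $K$ a $d$-th root of an element which is a uniformizer at all our closed points. The new fans define the required $Y_0$.

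A nonempty $D_\NN$ is an orbit closure. Its dense orbit $O=\{z\mid\DD_0(z)=\NN\}$ is a split torus over a residue field of $S$, with character group
$$\{\chi(g)\mid g\in K^*\times\Lambda,\ \ord_Dg=0\text{ for all }D\in\NN\}.$$
If $\ord_Dg_i\neq0$, then $g_i$ is $0$ or $\infty$ on $D$, so $C\cap D=\emptyset$. If all these orders vanish, the $\chi(g_i)$ are part of a basis of this subgroup of $\Lambda$. Then the scheme $C\cap O$ is a translate of a subtorus of codimension $r$, which proves 1. By transversality every component of $C\cap D_\NN$ has its generic point in $O$, and 2 follows.
\end{proof}

\section{Combinatorial tools}

\subsection{Root extensions}

Let $L\subset G$ be a finitely generated subgroup. A \emph{root extension} of $L$ is a subgroup $L'\supset L$ of $G$ such that $\chi(L')\ne\chi(L)$ and $L'/L$ is killed by a prime $\ell$. There are finitely many root extensions. Indeed $\ell$ divides the order of the torsion of $\Lambda/\chi(L)$, and $L$ has finite index in $\{g\in G\mid g^\ell\in L\}$.

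\begin{lem}\label{fin}
Let $\rho$ be an order-preserving map from a join-semilattice to a poset with no infinite increasing chain. Suppose that every element $A$ has a finite set of \emph{successors} $A'\ge A$, all with $\rho(A')>\rho(A)$. Then every finite subset lies in a finite subset closed under joins and successors.
\end{lem}

\begin{proof}
First close the subset under joins. Then repeatedly pick an element $A$ not picked before, add its successors, and close under joins again. The new elements are finite in number, and each lies above a successor of $A$. Call them the children of $A$. We obtain a forest with finitely many roots and finite branching, along whose branches $\rho$ increases strictly. It is finite by K\"onig's lemma.
\end{proof}

Let $\FF$ be the smallest family of subgroups of $G$ which contains the $\Gamma_i$ and is closed under products and root extensions. It is finite, by the lemma with $\rho=\chi$, and each of its members contains some $\Gamma_i$. We extend $K$ so that all members of $\FF$ lie in $K^*\times\Lambda$.

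\subsection{Adapted generators}

For $L\in\FF$, choose a basis $\lambda_1,\dots,\lambda_n$ of $\Lambda$ and positive integers $d_1\mid\dots\mid d_c$ such that $\lambda_1^{d_1},\dots,\lambda_c^{d_c}$ is a basis of $\chi(L)$. Lift this basis to elements $g_1,\dots,g_c\in L$, the \emph{adapted generators} of $L$. Then
$$L=(L\cap K^*)\times\langle g_1,\dots,g_c\rangle .$$
Let $r=r(L)$ be the number of $d_i$ equal to $1$.

Let $\Xi$ consist of the adapted generators and of generators of $L\cap K^*$, for all $L\in\FF$, and let $Y_0$ be given by Lemma \ref{toric}. We denote by $I_L$ the ideal sheaf of $\bigcap g^{-1}(1)$, where $g$ runs over the chosen generators of $L$. We denote by $J_L\subseteq I_L$ that of $\bigcap_{i\le r}g_i^{-1}(1)$.

A \emph{pair over} $Y_0$ is a pair with a birational morphism to $Y_0$ under which monomials pull back to monomials. Let $z$ be a point of such a pair. For a subgroup $Q\subseteq1+\mm_z$, write $(Q-1)$ for the ideal generated by the elements $g-1$, $g\in Q$. It suffices to let $g$ run over generators of $Q$, because $gh-1=(g-1)+g(h-1)$. Hence $I_L\OO_z=(L-1)$ if $L\subseteq1+\mm_z$, and $I_L\OO_z=\OO_z$ otherwise. In particular
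\begin{equation}\label{sum}
I_{LL'}=I_L+I_{L'}.
\end{equation}
The local rings of $S$ are fields or discrete valuation rings, so we also have:
\begin{itemize}
\item[$(*)$] if $L\in\FF$ lies in $1+\mm_z$, then $((L\cap K^*)-1)$ is zero or generated by a monomial, and $\zeta-1$ is a monomial for every root of unity $\zeta\ne1$ in $L$.
\end{itemize}

The arithmetic of the construction is contained in the following lemma.

\begin{lem}\label{key}
Suppose that $I_L$ is not resolved at $z$, but that $I_{L'}$ is resolved at $z$ for every root extension $L'$ of $L$. Then every prime dividing some $d_i$ is the residue characteristic of $z$, and
$$I_L\OO_z=(g_1-1,\dots,g_r-1,\mu),$$
where $\mu$ is zero or a monomial.
\end{lem}

\begin{proof}
We work in $\OO_z$, with maximal ideal $\mm$ and residue characteristic $p\ge0$. We have $L\subseteq1+\mm$. The elements of a root extension are units, since $\OO_z$ is normal.

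Suppose that a prime $\ell\neq p$ divides $d_i$. Each of the $\ell$ elements $h\in G$ with $h^\ell=g_i$ gives a root extension $L\langle h\rangle$, and $1-g_i=\prod_h(1-h)$. These elements have distinct residues, so exactly one of them lies in $1+\mm$. For that one $I_{L\langle h\rangle}=I_L$, a contradiction. This proves the first claim.

Set $P=(L\cap K^*)\langle g_{r+1},\dots,g_c\rangle$, so that $I_L=J_L+(P-1)$. We show that $(P-1)$ is zero or generated by a monomial. If $r=c$, this is $(*)$. Otherwise $p>0$, and every element of $P$ is a $p$-th power in $G$.

Call \emph{root} of $P$ a subgroup $Q\subset G$ with $\{h^p\mid h\in Q\}=P$. Roots exist, contain $P$, and are finite in number. If $Q$ is a root, then $LQ$ is a root extension of $L$, and $Q\subseteq1+\mm$ because the residue characteristic is $p$. Hence
$$I_{LQ}=J_L+(Q-1)=(m_Q)$$
for a monomial $m_Q$. As $I_L$ is not resolved, $J_L\subseteq I_L\subseteq m_Q\mm$. By Nakayama's lemma, $(Q-1)=(m_Q)$ for every root $Q$.

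Choose $Q$ such that $(m_Q)$ is minimal under inclusion. Let $\zeta$ generate the group of $p$-th roots of unity in $\overline K$, so that $\zeta=1$ if $K$ has characteristic $p$. The group $Q\langle\zeta\rangle$ is also a root. Therefore $(m_Q,\zeta-1)$ is principal, and one of its two generators divides the other. The ideal $(P-1)$ is generated by the elements
$$h^p-1=\prod_{i=0}^{p-1}(h-\zeta^i),\qquad h\in Q .$$

Suppose first that $m_Q\in(\zeta-1)\mm$. Then $\zeta\neq1$, and each factor with $i\ne0$ is a unit times $\zeta-1$. So $(P-1)$ is generated by $(\zeta-1)^{p-1}m_Q$, which is a monomial by $(*)$.

Otherwise $m_Q$ divides $\zeta-1$, and hence all the factors. If for some $h$ no factor lies in $m_Q\mm$, then $(P-1)=(m_Q^p)$. If there is no such $h$, the group
$$Q'=\{h\in Q\langle\zeta\rangle\mid h-1\in m_Q\mm\}$$
is a root with $(Q'-1)\subsetneq(m_Q)$, against the choice of $Q$.
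\end{proof}

\section{Open sets and regularity}

\subsection{Definition of the blow-ups}

In this subsection and the next, $(Y_0,\DD_0)$ is any pair and $\FF$ is any finite join-semilattice, with order written $\subseteq$ and join written as a product. The $I_L$ are any nonzero coherent ideals satisfying (\ref{sum}). We need this generality in Section 6.

On a pair $(Y,\DD)$ over $Y_0$, define a closed subscheme $W_L$ by
$$I_L\OO_Y=\OO_Y\Big(-\sum_{D\in\DD}\ord_D(I_L)\,D\Big)\cdot I_{W_L}.$$
Its points are those at which $I_L$ is not resolved. We write $z_0$ for the image in $Y_0$ of a point $z\in Y$. We say that $L$ is \emph{ready} if $W_{L'}=\emptyset$ for all $L'\supsetneq L$ and, at every $z\in W_L$,
\begin{equation}\label{ready}
I_L\OO_z=(u_1,\dots,u_r,\mu).
\end{equation}
Here $u_1,\dots,u_r\in I_L\OO_{z_0}$ must be transversal at $z_0$, and $\mu$ must be zero or a monomial at $z$. If $L$ is ready, a \emph{step with label} $L$ is the blow-up of an irreducible component of $W_L$, with its reduced structure.

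Let $Y$ be obtained from $Y_0$ by labelled and auxiliary steps. Let $F$ be the sum of the total transforms of the exceptional divisors of the labelled steps, and let $m$ denote a local equation of $F$. We define the open set $U_L\subseteq Y$ by removing the total transforms of those exceptional divisors whose label does not contain $L$.

\subsection{Properties of the open sets}

\begin{lem}\label{ind}
Such a $(Y,\DD)$ is a pair, and the following hold for every $L\in\FF$.
\begin{enumerate}
\item $W_L\subseteq U_L$.
\item If $z\in U_L$, then $I_L\OO_z\subseteq(m)$.
\item Let $z\in U_L$, and let $v_1,\dots,v_a\in I_L\OO_{z_0}$ be transversal at $z_0$. If all the $v_i/m$ lie in $\mm_z$, then they are transversal at $z$.
\item Let $L$ be ready and $z\in W_L$. With the notation of (\ref{ready}), set $y_i=u_i/m$ and $\nu=\mu/m$. Then $r\ge1$, the $y_i$ are transversal, and $I_{W_L}\OO_z=(y_1,\dots,y_r,\nu)$. A component of $W_L$ through $z$ has ideal $(y_1,\dots,y_r)$ if $\nu=0$. Otherwise it has ideal $(y_1,\dots,y_r,x)$, where $x$ is a boundary equation dividing $\nu$.
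\end{enumerate}
\end{lem}

\begin{proof}
We first deduce 4 from 1--3. By 1 and 2, for every $L\in\FF$,
\begin{equation}\label{deep}
z\in W_L\ \Longrightarrow\ I_L\OO_z\subseteq m\,\mm_z ,
\end{equation}
since otherwise $I_L\OO_z=(m)$ would be resolved. So the $y_i$ are transversal by 3, and $\nu$ is zero or a nonunit monomial. As $I_L$ is nonzero and not resolved, $r\ge1$. No boundary equation divides $y_1$, and 4 follows.

On $Y_0$ we have $m=1$, and 1--3 are trivial. Assume that they hold on $Y$, and perform one more step, with centre $Z$. Let $z'$ be a point above $z\in Y$. Nothing changes if $z\notin Z$, so let $z\in Z$. An ideal which is resolved at $z$ is resolved at $z'$. For an auxiliary step, $F$ and $U_L$ are just pulled back, and everything follows from Remark \ref{blow}.

Now let the step have label $L$. By 4 and Remark \ref{blow} the result is a pair. The new equation of $F$ is $me$, where $e$ generates $I_Z\OO_{z'}$. We check 1--3 for an arbitrary $L'\in\FF$.

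For 1, it suffices to prove that $z\in W_{L'}$ implies $L'\subseteq L$. By (\ref{sum}) and (\ref{deep}), the ideal $I_{LL'}\OO_z$ lies in $m\,\mm_z$, and it contains $my_1$. If it were resolved, a nonunit monomial would divide $y_1$. Hence $z\in W_{LL'}$. Since $L$ is ready, $LL'=L$.

For 2 and 3, suppose that $z'$ lies in the new $U_{L'}$. Then $z\in U_{L'}$ and $L'\subseteq L$, so
$$I_{L'}\OO_z\subseteq I_L\OO_z\subseteq m\,I_Z\OO_z .$$
This gives 2. It also shows that the elements $v_i/m$ of 3 lie in $I_Z\OO_z$, so they are transversal at $z$ by induction. By the exchange lemma in $I_Z\OO_z/\mm_zI_Z$, we can substitute them for $a$ of the $y_i$ in the generators of $I_Z\OO_z$ given by 4. The sequence remains transversal. By Remark \ref{blow}, those $v_i/(me)$ which vanish at $z'$ are transversal there.
\end{proof}

\begin{lem}\label{stop}
If $L$ is ready, it remains ready after a step with label $L$. After finitely many such steps, $W_L$ is empty.
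\end{lem}

\begin{proof}
The first claim follows by pulling back (\ref{ready}). Let $W'_L$ be the new subscheme and let $z\in Z$. Over $\Spec\OO_z$, it is contained in the scheme defined by $y_1/e,\dots,y_r/e,\nu/e$. This scheme is empty if $\nu=0$. Otherwise it lies in the chart $e=x$ and equals $\Spec\OO_z/(y_1,\dots,y_r,\nu/x)$. Therefore $W'_L\to W_L$ is a closed immersion but not an isomorphism. A noetherian scheme has no infinite strictly decreasing chain of closed subschemes.
\end{proof}

\subsection{Construction of the model}

We return to the setting of Section 3. List $\FF$ so that each group comes before its proper subgroups. For each $L$ in turn, perform steps with label $L$ until $W_L$ is empty. This is possible because, when its turn comes, $L$ is ready by Lemmas \ref{key} and \ref{toric}, with $u_i=g_i-1$ for $i\le r(L)$. No auxiliary step is used. We obtain pairs $(Y_k,\DD_k)$ and blow-ups
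$$\YY=Y_f\longrightarrow\cdots\longrightarrow Y_1\longrightarrow Y_0 .$$
We call $\YY$, with boundary $\DD=\DD_f$, a \emph{wonderful model} of the arrangement over $S$.

Let $L_k$, $Z_k\subset Y_{k-1}$ and $E_k$ be the label, the centre and the exceptional divisor of step $k$. Let $\delta_k$ be the set of members of $\DD_{k-1}$ containing $Z_k$. By Lemma \ref{ind}, $\delta_k$ has at most one element, which we call the \emph{parent} of $E_k$.

\section{The boundary divisor}

\subsection{A technical lemma}

On each $Y_k$, let $C_L$ be the closed subscheme of $U_L$ defined by $J_L\cdot\OO(F)$. At each of its points it has the equations $(g_i-1)/m$, $i\le r(L)$, which are transversal by Lemma \ref{ind}. For the trivial group we set $r(1)=0$ and $C_1=Y_k$. For $L\in\FF\cup\{1\}$ and finite $\NN\subseteq\DD_k$, define
$$\Sigma_k(L,\NN)=C_L\cap D_\NN\subseteq Y_k .$$
We say that $(L,\NN)$ is \emph{blocked at step} $k$ if
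$$L\subseteq L_k,\qquad r(L)=r(L_k),\qquad\delta_k\subseteq\NN .$$

\begin{lem}\label{strata}
Every $\Sigma_k(L,\NN)$ is empty or irreducible. It is smooth over $B_s$ at each of its points $z$ with $\DD_k(z)=\NN$, where $s$ is the image of $z$. For $k\geq 1$ we have $Z_k=\Sigma_{k-1}(L_k,\delta_k)$, and the following rules hold for $\NN\subseteq\DD_{k-1}$.
\begin{enumerate}
\item[(a)] If $L\not\subseteq L_k$, then $\Sigma_k(L,\NN)\cong\Sigma_{k-1}(L,\NN)\setminus Z_k$ and $\Sigma_k(L,\NN\cup\{E_k\})=\emptyset$.
\item[(b)] If $(L,\NN)$ is blocked at step $k$, then $\Sigma_k(L,\NN)=\emptyset$.
\item[(c)] In the remaining case, $\Sigma_k(L,\NN)$ is the blow-up of $\Sigma_{k-1}(L,\NN)$ along its nowhere dense subscheme $\Sigma_{k-1}(L_k,\NN\cup\delta_k)$. Moreover $\Sigma_k(L,\NN\cup\{E_k\})$ is a projective bundle, with nonempty fibres, over this subscheme.
\end{enumerate}
\end{lem}

\begin{proof}
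For $k=0$ this is Lemma \ref{toric}. Assume it for $k-1$. By Lemma \ref{ind}, the centre $Z_k$ lies in $U_{L_k}$, and near each of its points it agrees with $\Sigma_{k-1}(L_k,\delta_k)$. The latter is irreducible, so the two are equal. Hence
$$Z_k\cap D_\NN=\Sigma_{k-1}(L_k,\NN\cup\delta_k).$$

Rule (a) follows from the definition of $U_L$. Let $L\subseteq L_k$. The end of the proof of Lemma \ref{ind} shows that $Z_k\subseteq C_L$, and that the $r(L)$ equations of $C_L$ can be taken among the $r(L_k)$ equations $y_i$ of $Z_k$. Thus $Z_k\cap D_\NN$ is cut out in $\Sigma_{k-1}(L,\NN)$ by
$$r(L_k)-r(L)+|\delta_k\setminus\NN|$$
regular parameters. On $Y_k$, the equations of $C_L$ and of the parent are divided by $e$, and the other boundary equations are unchanged. If the displayed number is positive, the charts of Remark \ref{blow} give (c). It is zero exactly when $(L,\NN)$ is blocked. In that case the irreducible scheme $\Sigma_{k-1}(L,\delta_k)$ equals $Z_k$. Its equations divided by $e$ generate the unit ideal, which gives (b).

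The three rules preserve irreducibility. Smoothness needs checking only at points of $E_k$. If such a point has boundary set $\NN\cup\{E_k\}$, its image in $Y_{k-1}$ has boundary set $\NN\cup\delta_k$. So the claim follows from (c) and induction.
\end{proof}

\subsection{The main theorem}

Let $\NN\subseteq\DD$ be finite. We trace it back through the construction, replacing each exceptional divisor by its parent and recording its label. Set $(A_f,\NN_f)=(1,\NN)$ and, for $k=f,\dots,1$,
$$(A_{k-1},\NN_{k-1})=\begin{cases}\big(L_k,\ (\NN_k\setminus\{E_k\})\cup\delta_k\big)&\text{if }E_k\in\NN_k,\\ (A_k,\NN_k)&\text{otherwise.}\end{cases}$$
We say that $\NN$ is \emph{nested} if:
\begin{enumerate}
\item[(N1)] the groups form a flag $A_f\subseteq\dots\subseteq A_0$;
\item[(N2)] for no $k\ge1$ is $(A_k,\NN_k)$ blocked at step $k$;
\item[(N3)] the members of $\NN_0$ meet in $Y_0$, and the first $r(A_0)$ adapted generators of $A_0$ have order zero along all of them.
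\end{enumerate}
These conditions involve only the labels, the parents and the fans of $Y_0$.

\begin{te}\label{main}
Let $R$ be any field or Dedekind domain, and take any toric arrangement over $K$. After the finite extensions of $K$ made above, $(\YY,\DD)$ is projective and semistable over $S$. Moreover:
\begin{enumerate}
\item the complement of the boundary in the generic fibre of $\YY$ is $\RR$;
\item the boundary has simple normal crossings, and its components are the members of $\DD_0$ and the divisors $E_1,\dots,E_f$;
\item for finite $\NN\subseteq\DD$, we have $D_\NN\neq\emptyset$ if and only if $\NN$ is nested;
\item for nested $\NN$, the scheme $D_\NN$ is regular and irreducible. It is smooth over the residue field if it lies in a closed fibre, and otherwise its generic fibre is smooth.
\end{enumerate}
\end{te}

\begin{proof}
Blow-ups preserve projectivity, and Lemma \ref{ind} gives 2. The order along $E_k$ of an equation of a member of $\BB$ equals its order along the parent of $E_k$, and is zero if there is no parent. So each step preserves (S1). Condition (S2) is Lemma \ref{strata} for $L=1$.

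Every label contains some $\Gamma_i$, so every centre lies over the zero locus of some $I_{\Gamma_i}$. On the other hand the ideals $I_{\Gamma_i}$ are resolved on $\YY$, so their zero loci lie in the boundary. This proves 1.

A nonempty $D_\NN=\Sigma_f(1,\NN)$ is regular, and it is irreducible by Lemma \ref{strata}. Let $z$ be a point of the fibre of $D_\NN$ considered in 4. Near $z$, the scheme $D_{\DD(z)}$ is cut out in that fibre by a regular sequence, and it is smooth by (S2). Hence the fibre is smooth at $z$. So 4 will follow from 3.

By Lemma \ref{toric}, condition (N3) says that $\Sigma_0(A_0,\NN_0)\neq\emptyset$. To prove 3, it is then enough to show the following for each $k\ge1$: the scheme $\Sigma_k(A_k,\NN_k)$ is nonempty if and only if $\Sigma_{k-1}(A_{k-1},\NN_{k-1})$ is nonempty, $A_k\subseteq A_{k-1}$, and $(A_k,\NN_k)$ is not blocked at step $k$.

This is immediate from Lemma \ref{strata}, except when $E_k\notin\NN_k$ and $A_k\not\subseteq L_k$. In that case, by rule (a), it suffices to see that $\Sigma_{k-1}(A_k,\NN_k)$ does not meet $Z_k$. Since $A_k\neq1$, there is a least $j>k$ with $E_j\in\NN_j$. Then $A_k=L_j$ and $\delta_j\subseteq\NN_k\subseteq\DD_{k-1}$. By Lemma \ref{strata}, the nonempty scheme $Z_j=\Sigma_{j-1}(L_j,\delta_j)$ dominates $\Sigma_{k-1}(L_j,\delta_j)$. The image of $Z_j$ in $Y_{k-1}$ is closed by properness, so it contains $\Sigma_{k-1}(L_j,\delta_j)$, and hence $\Sigma_{k-1}(A_k,\NN_k)$. This image misses $Z_k$, because $Z_j\subseteq U_{L_j}$ and $L_j\not\subseteq L_k$.
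\end{proof}

\begin{re}
Let $R$ be a field of characteristic zero. By Lemma \ref{key} and its proof, every label has all $d_i=1$ and $\mu=0$. The labels are then the groups $\{g\mid g|_C=1\}$ of the layers $C$, that is, of the connected components of intersections of the $H_i$. There are no parents and (N2) is automatic, so a set of divisors $E_k$ is nested exactly when its layers form a flag. We recover the model of \cite{DG} for the maximal building set, and over $T$ the corresponding model of \cite{Mo}.
\end{re}

\begin{ex}
In Example \ref{ex}, the family $\FF$ consists of
$$\langle t_1,t_2,\zeta\rangle,\qquad\langle t_1,\zeta^it_2\rangle\ \ (0\le i<p),\qquad L=\langle t_1,t_2^p\rangle,\qquad\langle t_1\rangle,\qquad\langle t_1t_2^p\rangle .$$
We first blow up the point $(1,1)$ of the fibre at $\zeta-1$, obtaining $E_1$, and then the $p$ sections. Now $C_L$ is the strict transform of $\{t_1=1\}$, and $W_L$ is the divisor cut on it by $(p-1)E_1$. It takes $p-1$ steps to remove it. Finally the two curves are added to the boundary. The fibre at $\zeta-1$ has $p+1$ components, all of multiplicity one.
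\end{ex}

\begin{re}\label{sharp}
If $R=\ZZ$ and the coefficients are $\pm1$, all the coefficients occurring in $\FF$ are roots of unity. Then $\YY$ is defined over a ring of cyclotomic integers. Some extension is necessary already for the arrangement $t^p=1$ in dimension one, with $p$ an odd prime. Indeed, in a projective semistable model over $\ZZ$, the closure of the primitive $p$-th roots of unity would be a regular boundary divisor with reduced fibres. It would equal $\Spec\ZZ[\zeta]$, which is ramified at $p$.
\end{re}

\section{Other bases}

\subsection{Families}

We use de Jong's theorem \cite[Theorems 4.1 and 8.2]{dJ}. Let $S$ be an integral separated scheme of finite type over a field or over $\ZZ$, with a given proper closed subset. Then there is an alteration $S'\to S$, with $S'$ regular and quasi-projective, on which the preimage of this subset lies in a simple normal crossing divisor.

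\begin{te}\label{fam}
Let $S$ be such a scheme, with function field $K$, and suppose that the $\Gamma_i$ lie in $\OO(S)^*\times\Lambda$. After replacing $S$ by an alteration, there is a pair $(S,\BB)$ with $\BB$ finite, and a projective semistable pair $(\YY,\DD)$ over it. This pair satisfies 1--3 of Theorem \ref{main}, and all its nonempty intersections $D_\NN$ are regular and irreducible.
\end{te}

\begin{proof}
Define $\FF$ as before, and normalize $S$ in a finite extension containing all its coefficients. These coefficients are units, since they have powers which are units. Consider the finitely many nonzero ideals generated by $\{a-1\mid a\in L\cap K^*\}$, or by $\zeta-1$ for a root of unity $\zeta\in L$, where $L\in\FF$. Blow them up and apply de Jong's theorem. They become ideals of divisors supported on the boundary of a pair $(S,\BB)$, so $(*)$ holds. After blowing up the strata of $\BB$ in order of decreasing codimension, all nonempty intersections of members of $\BB$ are irreducible.

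Take $Y_0=X_\Delta\times S$, with boundary formed by the toric divisors and the preimages of the members of $\BB$. The last paragraph of the proof of Lemma \ref{toric} applies, with $O$ now a split torus over an irreducible open stratum of $S$. The proofs of the required assertions in Sections 3--5 use the base only through $(*)$ and Lemma \ref{toric}.
\end{proof}

\subsection{The integers}

If we do not ask for reduced fibres, no extension of $\ZZ$ is needed. Let $\Phi_d$ be the $d$-th cyclotomic polynomial. A \emph{cyclotomic element} is a nonzero element $\Phi_d(\lambda)\in\ZZ[\Lambda]$, given together with $d$ and $\lambda$. Examples are $\lambda-1$, $\lambda+1$ and the primes $p=\Phi_p(1)$.

\begin{lem}\label{cyc}
Let $\Theta$ be a lattice, $(\OO,\mm)$ the local ring of $\ZZ[\Theta]$ at a closed point $z$, and $I\subseteq\mm$ an ideal generated by cyclotomic elements. Let $\mathfrak q\subseteq I$ be generated by those products of cyclotomic elements which lie in $I$ although none of their factors does. Then $I$ is generated by $\mathfrak q$ and part of a regular system of parameters.
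\end{lem}

\begin{proof}
Let $p$ be the residue characteristic. The group $\Theta_z=\Theta\cap(1+\mm)$ has finite index prime to $p$, so $\ZZ[\Theta_z]\to\ZZ[\Theta]$ is \'etale at $z$. Hence, for any basis $(\lambda_i)$ of $\Theta_z$, the elements $p$ and $\lambda_i-1$ form a regular system of parameters.

For $b$ prime to $p$ we have $\Phi_{p^l}(\lambda^b)=\prod_{b'\mid b}\Phi_{p^lb'}(\lambda)$, and a factor lies in $\mm$ only if $b'$ is the order of $\lambda(z)$. So $I$ is generated by elements $\Phi_{p^l}(\lambda)$ with $\lambda\in\Theta_z$ and $l\ge0$. Set $L=\{\lambda\in\Theta_z\mid\lambda-1\in I\}$. In the first two cases below, choose the basis $(\lambda_i)$ so that $L$ has a basis of the form $\lambda_1^{d_1},\dots,\lambda_c^{d_c}$.

\emph{Case 1: $I$ contains no $\Phi_{p^l}(\lambda)$ with $l\ge1$ and $\lambda\in\Theta_z$.} Then $I=(L-1)$. The elements $\lambda_i^{d_i}-1$ with $p\nmid d_i$ are part of a regular system of parameters. The others have the form $h^p-1=(h-1)\Phi_p(h)$ with $h\notin L$, so they lie in $\mathfrak q$.

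\emph{Case 2: $p\in I$.} Modulo $p$, each $\Phi_{p^l}(\lambda)$ is a power of $\lambda-1$. Hence $I=(p)+(L-1)+\mathfrak q$. We conclude as in Case 1, adding $p$ to the parameters and using $h^p-1\equiv(h-1)^p$ modulo $p$.

\emph{Case 3: $p\notin I$, and $u=\Phi_{p^k}(\xi)\in I$ for some $k\ge1$ and $\xi\in\Theta_z$.} We have $u\equiv p$ modulo $\xi^{p^{k-1}}-1$, and this last element lies in $\mm^k$. By Krull's intersection theorem $k$ is bounded, and we take it maximal. As $\Phi_{p^k}(h^p)=\Phi_{p^{k+1}}(h)$, the element $\xi$ is not a $p$-th power in $\Theta_z$. Replacing $\xi$ by a root in $\Theta_z$ of order prime to $p$ changes $u$ by a unit. So we may assume that $\Theta_z=\langle\xi\rangle\times\Theta'$.

Modulo $u$, every $\Phi_{p^l}(\lambda)$ with $l\le k$ is a product of elements $\lambda-\xi^a$, and each of these is a unit times $\lambda\xi^{-a}-1$. Therefore $I=(u)+(L-1)+\mathfrak q$. Also $L\cap\langle\xi\rangle=\langle\xi^{p^k}\rangle$, because $\xi^{p^k}-1\in(u)$ and $p\notin I$.

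Choose a basis $(\lambda_i)$ of $\Theta'$ such that the projection of $L$ has a basis $\lambda_1^{d_1},\dots,\lambda_c^{d_c}$, and lift it to elements $g_i=\lambda_i^{d_i}\xi^{a_i}\in L$. The elements $u$, $\xi-1$ and $\lambda_i-1$ form a regular system of parameters. Hence $u$ and the $g_i-1$ with $p\nmid d_i$ are part of one.

Finally let $p\mid d_i$, and set $h=\lambda_i^{d_i/p}$. If $p\nmid a_i$, then $\Phi_{p^{k+1}}(h)\equiv\Phi_{p^k}(\xi^{-a_i})\equiv0$ modulo $I$, against the maximality of $k$. Thus $g_i=h'^{\,p}$ with $h'=h\xi^{a_i/p}$, and
$$g_i-1\equiv\prod_{b=0}^{p-1}\big(h'-\xi^{bp^{k-1}}\big)\pmod u .$$
No factor lies in $I$, since $h$ is not in the projection of $L$. So $g_i-1\in(u)+\mathfrak q$.
\end{proof}

\begin{te}\label{int}
Let $V$ be a finite union of closed subsets of $T_\ZZ=\Spec\ZZ[\Lambda]$, each defined by a nonempty finite set of cyclotomic elements. Then there is a regular projective scheme over $\ZZ$ which contains $T_\ZZ\setminus V$ as the complement of a simple normal crossing divisor.
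\end{te}

This covers every toric arrangement with coefficients in $\ZZ^*$, together with any finite set of fibres.

\begin{proof}
Consider the join-semilattice of nonempty finite sets $A$ of cyclotomic elements. Let $\Theta_A\subseteq\Lambda$ be the saturation of the group generated by the characters occurring in $A$, and let $(A)$ be the ideal generated by $A$ in $\ZZ[\Theta_A]$. If a product $\prod_j f_j$ lies in an ideal $I$, then $\prod_j(I+(f_j))$ contains it and lies in $I$. So Lemma \ref{cyc} gives, at each closed point of the zero locus of $(A)$,
\begin{equation}\label{prod}
(A)=(u_1,\dots,u_r)+\sum_i\prod_j\big(A\cup\{f_{ij}\}\big).
\end{equation}
Here the $f_{ij}\in\ZZ[\Theta_A]$ are finitely many cyclotomic elements outside $(A)$, and the $u_i$ define a regular scheme of codimension $r$. The equality and the regularity hold in a neighbourhood of the point. Cover the zero locus by finitely many such neighbourhoods, and declare the sets $A\cup\{f_{ij}\}$ which occur to be the successors of $A$. Apply Lemma \ref{fin}, with $\rho(A)$ the ideal generated by $A$ in $\ZZ[\Lambda]$. The sets defining $V$ then generate a finite family $\FF$ closed under unions and successors.

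Let $Y_0=X_\Delta$ be a smooth projective toric scheme over $\ZZ$ on which all the characters occurring in $\FF$ are morphisms to $\mathbb{P}^1$. As boundary we take only the toric divisors. Let $I_A$ be the ideal of the intersection of the subschemes $\lambda^{-1}\{\Phi_d=0\}$, for $\Phi_d(\lambda)\in A$. These ideals satisfy (\ref{sum}).

At a zero $z_0$ of $I_A$ all elements of $\Theta_A$ are units, so a neighbourhood of $z_0$ maps to $\Spec\ZZ[\Theta_A]$. This map is smooth on the torus orbit containing $z_0$, because $\Theta_A$ is saturated. Hence (\ref{prod}) holds at $z_0$ for the ideals $I_A$ and $I_{A\cup\{f_{ij}\}}$, with $u_1,\dots,u_r$ transversal.

Treat the members of $\FF$ in turn, larger sets first. When we reach $A$, the finitely many products in (\ref{prod}) are ideals of divisors supported on the boundary. Apply Lemma \ref{sign} to the differences of these divisors. After these auxiliary steps, the sum of products in (\ref{prod}) is locally zero or generated by a monomial. So $A$ is ready, and Lemma \ref{stop} resolves $I_A$.

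The result is a pair by Lemma \ref{ind}. All centres lie over $V$ or over the toric boundary, and the preimage of $V$ lies in the boundary because the ideals defining $V$ are resolved. Hence the complement of the boundary is $T_\ZZ\setminus V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} D. Abramovich, B. Schober, \emph{Desingularization of binomial varieties using toric Artin stacks}, arXiv:2208.08951.

\bibitem{BM} E. Bierstone, P. Milman, \emph{Desingularization of toric and binomial varieties}, J. Algebraic Geom. 15 (2006).

\bibitem{Bl} R. Blanco, \emph{Desingularization of binomial varieties in arbitrary characteristic. Part II}, arXiv:1009.0636.

\bibitem{DG} C. De Concini, G. Gaiffi, \emph{Projective wonderful models for toric arrangements}, Adv. Math. 327 (2018).

\bibitem{DP2} C. De Concini, C. Procesi, \emph{Complete symmetric varieties II}, Adv. Stud. Pure Math. 6 (1985).

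\bibitem{DP} C. De Concini, C. Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. 1 (1995).

\bibitem{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

\bibitem{GPS} L. Giordani, R. Pagaria, V. Siconolfi, \emph{Cohomology rings of toric wonderful model}, arXiv:2410.03520.

\bibitem{Go} R. Goward, \emph{A simple algorithm for principalization of monomial ideals}, Trans. Amer. Math. Soc. 357 (2005).

\bibitem{Hu} Y. Hu, \emph{Introduction to universal equations and characteristic-free resolution}, arXiv:2608.10272.

\bibitem{KT} S. Keel, J. Tevelev, \emph{Geometry of Chow quotients of Grassmannians}, Duke Math. J. 134 (2006).

\bibitem{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem{Li} L. Li, \emph{Wonderful compactification of an arrangement of subvarieties}, Michigan Math. J. 58 (2009).

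\bibitem{MP} R. MacPherson, C. Procesi, \emph{Making conical compactifications wonderful}, Selecta Math. 4 (1998).

\bibitem{Mo} L. Moci, \emph{Wonderful models for toric arrangements}, Int. Math. Res. Not. (2012); arXiv:0912.5461.

\bibitem{Ti} C. Tian, \emph{Resolution of singularities in positive characteristic: Frobenius-Hasse towers and exceptional-history descent}, arXiv:2608.20066.

\end{thebibliography}

\end{document}
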